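\documentclass[11pt]{article}
\usepackage{amsmath, amsthm, amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{pro}[theorem]{Proposition}
\newtheorem{rem}[theorem]{Remark}

\newcommand{\T}{\mathcal{T}}
\newcommand{\Cyl}{\mathcal{C}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\dd}{\partial\bar{\partial}}

\begin{document}
\title{On the Curvature of the Takhtajan-Zograf Metric on
Teichm\"{u}ller Space of Punctured Surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\tableofcontents

\section{Introduction}

A deformation of a hyperbolic surface with cusps can be measured in two
natural ways. One can average its size over the surface, or one can give
more weight to the parts of the surface that are close to the cusps. The
first choice leads to the Weil-Petersson metric, whose curvature has been
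understood for forty years. The second leads to the Takhtajan-Zograf
metric, about whose curvature very little is known.

Throughout, $X$ is a complete hyperbolic surface of finite area, of genus
$g$ with $n\ge1$ cusps, and $\T_{g,n}$ is its Teichm\"{u}ller space, of
complex dimension $d=3g-3+n\ge1$. Each cusp $p$ has an Eisenstein series
$E_p=E_p(\cdot,2)$. We fix weights $a_p\ge0$, not all zero, and define the
norm of a harmonic Beltrami differential $\mu$ by
\begin{equation}\label{TZ}
\|\mu\|^2=\int_X E\,|\mu|^2\,dA,\qquad E=\sum_p a_pE_p .
\end{equation}
The Takhtajan-Zograf metric is the case where all weights are $1$. We call
\eqref{TZ} the \emph{metric of the cusp $p$} when $a_p=1$ and the other
weights vanish. Our results hold for all weights.

These metrics were discovered as the cusp term in the local index theorem,
and they are K\"{a}hler and invariant under the pure mapping class group
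(\cite{TZ}). They resemble the Weil-Petersson metric in many ways. They are
incomplete (\cite{O1}), their K\"{a}hler forms represent tautological
classes (\cite{We}, \cite{Wp07}), and they have asymptotic expansions at
the frontier of Teichm\"{u}ller space (\cite{OTW}, \cite{MZ}). Since the
Weil-Petersson metric has negative sectional curvature (\cite{Tr},
\cite{Wp86}), one asks whether the Takhtajan-Zograf metric does as well.
This question is on Obitsu's list of open problems (\cite{O2}), followed by
the proposal to study the negative of the Ricci form as a new metric, as
Liu, Sun and Yau did in the Weil-Petersson case (\cite{LSY}). To our
knowledge it has remained open. We show that the answer is no in every
dimension greater than one.

\begin{theorem}\label{main}
Let $3g-3+n>1$. The sectional curvature of the Takhtajan-Zograf metric on
$\T_{g,n}$ takes both signs. It has no lower bound, and if $g\ge2$ it has
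no upper bound. Moreover, for all but finitely many pairs $(g,n)$, neither
the holomorphic sectional curvature nor the Ricci curvature has an upper
bound.
\end{theorem}

Our method comes from Huang's study of the Weil-Petersson curvature near
the frontier (\cite{H}). He replaces the neighborhood of a short geodesic
by a long cylinder, solves the equations for the operator $\Delta-2$ there
among rotationally symmetric functions, and transfers the result to the
surface by the maximum principle. The function $E$ satisfies
$(\Delta-2)E=0$, so the same method applies to it. Only the method is
borrowed, and every estimate we need is proved below.

The first result describes the metric when one curve is pinched. In the
statement, $t$ is the plumbing parameter, $b$ is a coordinate on the
Teichm\"{u}ller space of the pinched surface, and $q_+$, $q_-$ are the two
new cusps, which receive weight zero. A component of the pinched surface is
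\emph{unweighted} if all its cusps have weight zero. There is at most one
such component, and we take it to be the one containing $q_-$. The number
$\beta_\pm(b)$ is the mean of $E$ over the horocycle of length one around
$q_\pm$. Precise definitions are in \S2.

\begin{theorem}\label{frontier}
Let $G(b,t)$ be the matrix of the metric in the frame $v_0,\dots,v_{d-1}$,
where $v_0$ is a fixed multiple of $t\,\partial/\partial t$ and
$v_j=\partial/\partial b_j$. Put $\lambda=2\pi^2/\log(1/|t|)$ and
$S=\operatorname{diag}(\lambda^2,s_1,\dots,s_{d-1})$, where
$s_j=\lambda^{3/2}$ if $b_j$ belongs to an unweighted component and $s_j=1$
otherwise. Then, locally uniformly in $b$,
\[
\lim_{t\to0}S^{-1}GS^{-1}=\frac{3}{\pi^2}(\beta_++\beta_-)\ \oplus\ G^0 .
\]
Here $G^0$ is block diagonal, with one block for each component. On a
weighted component it is the metric \eqref{TZ}. On an unweighted component
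it is $\beta_+/3\pi$ times the metric of the cusp $q_-$.
\end{theorem}

We claim no novelty for the orders of magnitude in this theorem. Estimates
of this kind are due to Obitsu, To and Weng (\cite{OTW}), and full
expansions to Melrose and Zhu (\cite{MZ}); see also \cite{OW}. What we use
is the leading coefficient. For the Weil-Petersson metric the corresponding
coefficient is a constant. Here it is a bounded, nonconstant function on a
lower dimensional moduli space, so its logarithm is not plurisubharmonic.
This observation forces positive curvature, and it spares us any
differentiation of the asymptotics.

\begin{theorem}\label{bisec}
If $3g-3+n>1$, the holomorphic bisectional curvature is positive somewhere.
If $g\ge2$, it has no upper bound.
\end{theorem}

The holomorphic sectional curvature needs a different source of positivity.
We find it on spheres whose punctures fill out a lima\c{c}on.

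\begin{theorem}\label{holo}
There is a constant $m$ such that the holomorphic sectional curvature has
no upper bound whenever $2g+n\ge m$.
\end{theorem}

The limit behind this theorem is Kirillov's metric on
$\mathrm{Diff}(S^1)/S^1$. Its relation to the Takhtajan-Zograf metric was
found by Teo (\cite{Te}), and its curvature was computed by Kirillov and
Yuriev (\cite{KY}). We need only one Taylor coefficient, which we compute
directly. Finally, the Ricci form does not lead to a new metric:

\begin{theorem}\label{ricci}
The Ricci curvature has no lower bound on any $\T_{g,n}$ of positive
dimension. For all but finitely many pairs $(g,n)$ it has no upper bound.
\end{theorem}

The exceptional pairs in Theorems \ref{holo} and \ref{ricci} lie in a finite
set that does not depend on the weights. We do not determine this set, and
we do not decide whether the curvature is everywhere negative on the one
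dimensional spaces $\T_{0,4}$ and $\T_{1,1}$.

The paper is arranged as follows. Section 2 collects background. Section 3
proves Theorem \ref{frontier}: we treat quadratic differentials on the
cylinder in \S3.1, solve the model equation in \S3.2, compare it with the
Eisenstein series in \S3.3, and finish in \S3.4. In Section 4 we study the
coefficient $\beta$ (\S4.1) and prove Theorem \ref{bisec} (\S4.2). In
Section 5 we introduce the lima\c{c}ons (\S5.1), prove Theorems \ref{holo}
and \ref{ricci} (\S5.2 and \S5.3), and deduce Theorem \ref{main} (\S5.4).

\section{Eisenstein Series and Teichm\"{u}ller Space}

\subsection{Cusps and Eisenstein Series}

We write the hyperbolic metric as $\sigma|dz|^2$, with $z=x+iy$, and its
Laplacian as $\Delta=\sigma^{-1}(\partial_x^2+\partial_y^2)$. Cotangent
vectors to $\T_{g,n}$ are holomorphic quadratic differentials $\phi$ with
at most simple poles at the cusps. Tangent vectors are harmonic Beltrami
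differentials $\bar\phi/\sigma$, and the pairing is $\int\mu\phi\,dx\,dy$.

The cyclic cover of $X$ associated with a cusp $p$ is
$\{x>0,\ y\in\mathbb{R}/\mathbb{Z}\}$ with $\sigma=x^{-2}$. We call $x$ the
\emph{height}. The region $x>1/2$ embeds in $X$, and we let $U_p$ be the
image of $\{x\ge1\}$. The value of $E_p$ at a point is the sum of $x^2$
over the lifts of that point to this cover.

A solution of $\Delta u=2u$ of polynomial growth in a cusp has the form
\[
u=\alpha x^2+\beta x^{-1}+O(e^{-x}).
\]
The function $E$ is a solution with $\alpha=a_p$ at each cusp $p$. By the
maximum principle it is the only one of polynomial growth. If $q$ is a cusp
of weight zero, we define
\[
\beta_q(X)=\int_0^1E(1+iy)\,dy ,
\]
using the coordinate at $q$. This is the coefficient of $x^{-1}$. On a
disconnected surface, $E$ is positive on the weighted components and zero
on the others.

\begin{lem}\label{bound}
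There is a constant $C$, depending only on $\sum a_p$, such that
$0\le E-a_px^2\le C$ in each $U_p$, and $E\le C$ outside the $U_p$.
\end{lem}
\begin{proof}
It suffices to treat $E_p$. The ball of radius $1/4$ about a point of
$\partial U_p$ is embedded, and every lift of the point has height at most
$1$. The balls of radius $1/4$ about these lifts are therefore disjoint and
lie in $\{x<2\}$. So the value of $E_p$ at the point is at most an absolute
multiple of $\int_{x<2}x^2\,dA=2$. Now apply the maximum principle to
$E_p-x^2$ in $U_p$ and to $E_p$ outside $U_p$. Both functions tend to zero
at the cusps.
\end{proof}

We will use one theorem about potentials. Let
$X_u=\mathbb{C}\setminus\{w_1(u),\dots,w_k(u)\}$, where the $w_i$ are
distinct and holomorphic in $u$. The covering of $X_u$ by the punctured
unit disk associated with the cusp $\infty$ has the form
$\zeta\mapsto r(u)/\zeta+O(1)$, with $r(u)>0$. For the metric of the cusp
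$\infty$,
\begin{equation}\label{potential}
\|\partial/\partial u\|^2=c_0\,\frac{\partial^2\log r}{\partial u\,\partial\bar u},
\end{equation}
where $c_0$ is a positive constant. This is a case of the theorem of Weng
and Wolpert that the metric of a cusp is, up to a constant, the curvature
of the canonical norm on the cotangent line at that cusp (\cite{We},
\cite{Wp07}; see also \cite{PTT}).

\subsection{Curvature and Subharmonic Functions}

For a K\"{a}hler metric with matrix $G$ and curvature tensor $R$, let
\[
B(V,V')=\frac{R(V,\bar V,V',\bar V')}{\|V\|^2\|V'\|^2},\qquad H(V)=B(V,V)
\]
be the holomorphic bisectional and holomorphic sectional curvatures. Let
$\Ric(V')=\sum_iB(e_i,V')$, the sum being over a unitary frame. Let $f$ be
a holomorphically immersed disk with coordinate $u$, and write
$\dd=\partial^2/\partial u\,\partial\bar u$. If $V$ is a nowhere zero
holomorphic vector field along $f$, then
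\[
\dd\log\|V\|^2\ge-B(V,f')\|f'\|^2 ,
\]
with equality where $\nabla V=0$. Equality at a given point can be arranged
by choosing $V$, or by choosing the $2$-jet of $f$ when $V=f'$. We obtain
the following standard criteria, in which $f$ and $V$ are arbitrary:
\begin{align}
B\le\Lambda&\iff\dd\log\|V\|^2\ge-\Lambda\|f'\|^2,\label{critB}\\
H\le\Lambda&\iff\dd\log\|f'\|^2\ge-\Lambda\|f'\|^2,\label{critH}\\
\Ric\le\Lambda&\iff\dd\log\det G(f)\ge-\Lambda\|f'\|^2.\label{critR}
\end{align}
The last one holds in any holomorphic frame, because
$\dd\log\det G(f)=-\Ric(f')\|f'\|^2$. The inequalities on the right make
sense for distributions. They are preserved by locally uniform limits, and
by adding a constant to the logarithm.

\subsection{Plumbing Coordinates}

Pinch an essential, nonperipheral simple closed curve $\gamma$. Let $\T^0$
be the Teichm\"{u}ller space of the resulting surface, which has one or two
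components. Take local coordinates $b=(b_1,\dots,b_{d-1})$ on $\T^0$, each
belonging to one component, and let $X_b^0$ be the corresponding surface.
Choose local coordinates $z_\pm$ at $q_\pm$, holomorphic in $b$, such that
the disks $|z_\pm|\le1$ lie in the interior of $U_{q_\pm}$. The
identification $z_+z_-=t$ produces a surface $X_{b,t}$ that contains the
annulus $A_t=\{|t|\le|z_+|\le1\}$. On $A_t$ we put
$w=-\frac1{2\pi}\log z_+$.

We use the following facts (\cite{Mas}, \cite{Wp90}, \cite{HK}).
\begin{itemize}
\item[(P1)] For small $t\ne0$, the pair $(b,\log t)$ is a local holomorphic
coordinate on $\T_{g,n}$. Let $\phi_j=db_j$ for $j\ge1$, and let $\phi_0$
be a suitable constant multiple of $dt/t$. These quadratic differentials
depend holomorphically on $(b,t)$, including at $t=0$, where $\phi_j$
becomes the differential $db_j$ on $X_b^0$ for $j\ge1$. On $A_t$ the
constant Laurent coefficient of $\phi_j/dw^2$ is $\delta_{0j}$.
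\item[(P2)] As $t\to0$, the hyperbolic metrics of $X_{b,t}$ converge to that
of $X_b^0$, smoothly on compact sets and locally uniformly in $b$. The
length $l$ of $\gamma$ tends to zero, and the two ends of its collar
converge to the cusps $q_\pm$.
\end{itemize}
The frame $v_0,\dots,v_{d-1}$ of Theorem \ref{frontier} is the one dual to
$\phi_0,\dots,\phi_{d-1}$. We abbreviate $\beta_{q_\pm}(X_b^0)$ to
$\beta_\pm$.

\section{The Metric near the Frontier}

This section proves Theorem \ref{frontier}. All limits are taken as
$t\to0$, and all estimates are locally uniform in $b$. The letter $C$
denotes constants independent of $t$.

\subsection{Quadratic Differentials on the Cylinder}

As in \cite{H}, we describe the cyclic cover associated with $\gamma$ as
\[
0<x<\pi/l,\qquad y\in\mathbb{R}/\mathbb{Z},\qquad \sigma=l^2\csc^2(lx).
\]
Put $x_+=x$ and $x_-=\pi/l-x$, so that $\sigma^{-1}\le x_\pm^2$. The
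standard collar is the region $\sin(lx)>\tanh(l/2)$. For small $l$ it
contains the cylinder
\[
\Cyl=\{x_+\ge1,\ x_-\ge1\},
\]
which is therefore embedded in $X_{b,t}$. By (P2), $x_\pm$ converges to the
height at $q_\pm$, and $A_t\subset\Cyl$ for small $t$.

\begin{lem}\label{diff}
We have $\pi/l=\frac1{2\pi}\log(1/|t|)+O(1)$, and hence $l/\lambda\to1$. On
$\Cyl$,
\[
\phi_j/dz^2=\delta_{0j}+O(e^{-2\pi x_+}+e^{-2\pi x_-}).
\]
If $\gamma$ separates and $b_j$ belongs to the component of $q_\pm$, then
$\phi_j/dz^2=O(e^{-2\pi x_\pm})$ on $\Cyl$.
\end{lem}
\begin{proof}
Let $F$ be holomorphic on $A_t$, with constant Laurent coefficient zero and
with $|F|\le C_\pm$ on the circle $|z_\pm|=1$. Split $F$ into a power
series in $z_+$ and a power series in $z_-$, and apply the Schwarz lemma to
each. For $|t|\le1/2$ this gives
\begin{equation}\label{laurent}
|F|\le4\,(C_+|z_+|+C_-|z_-|).
\end{equation}

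The function $z-w$ is single valued on $A_t$, so $dz/dw-1$ has constant
coefficient zero. By (P2), $dz/dw$ and its reciprocal are bounded on
$\partial A_t$, and hence on $A_t$. By \eqref{laurent}, both are
$1+O(|z_+|+|z_-|)$. Integrating, we find $x=\operatorname{Re}w+O(1)$ on
$A_t$. This proves the first assertion, and shows that $|z_\pm|$ is
comparable to $e^{-2\pi x_\pm}$.

The second assertion follows on $A_t$ from (P1) and \eqref{laurent}, applied
to $F=\phi_j/dw^2-\delta_{0j}$. For the third, suppose $b_j$ belongs to the
component of $q_+$. At $t=0$ the differential $\phi_j$ vanishes on the other
component, so it is $O(|t|)$ there. Thus $C_-=O(|t|)$, and
$|t||z_-|\le|z_+|$. The two pieces of $\Cyl\setminus A_t$ have bounded
length, and on them the estimates follow directly from (P1) and (P2).
\end{proof}

Outside $\Cyl$, the $\phi_j$ are bounded on compact sets, and
$\phi_j/dz^2=O(e^{-2\pi x})$ in each original cusp. If $\gamma$ separates
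and $j\ge1$, these bounds gain a factor $|t|$ on the side to which $b_j$
does not belong.

\subsection{The Model Case}

For a function of $x$ alone, the equation $\Delta u=2u$ reads
\begin{equation}\label{ode}
l^{-2}\sin^2(lx)\,u''-2u=0 .
\end{equation}
This is Huang's homogeneous equation on the cylinder. Let
\[
Y(x)=1-lx\cot(lx).
\]
The functions $Y(x_+)$ and $Y(x_-)$ are positive and form a basis of
solutions. For fixed $x$, as $l\to0$,
\begin{equation}\label{Yasym}
Y(x)\sim\frac{l^2x^2}{3},\quad Y'(x)\sim\frac{2l^2x}{3},\quad
Y\Big(\frac\pi l-x\Big)\sim\frac{\pi}{lx},\quad
Y'\Big(\frac\pi l-x\Big)\sim\frac{\pi}{lx^2}.
\end{equation}
For $1\le x\le\pi/2l$ we have $Y(x)\le l^2x^2$ and $Y(\pi/l-x)\le C/l$.
Direct integration gives
\begin{equation}\label{ints}
\int_0^{\pi/l}\sigma^{-1}dx=\frac\pi2\,l^{-3},\qquad
\int_0^{\pi/l}Y(x_\pm)\,\sigma^{-1}dx=\frac{3\pi}4\,l^{-3}.
\end{equation}

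\subsection{Comparison with the Eisenstein Series}

\begin{lem}\label{eis}
The function $E$ of $X_{b,t}$ converges on compact sets to the function $E$
of $X_b^0$. In particular, if $q$ is an original cusp of weight zero, then
$\beta_q(X_{b,t})\to\beta_q(X_b^0)$. The mean of $E$ over the circles of
$\Cyl$ is
\begin{equation}\label{mean}
e=\alpha_+Y(x_-)+\alpha_-Y(x_+),\qquad
\alpha_\pm=\frac l\pi\,(\beta_\pm+o(1)).
\end{equation}
\end{lem}
\begin{proof}
By Lemma \ref{bound}, (P2) and interior elliptic estimates, every sequence
has a subsequence converging to a solution of $\Delta u=2u$ on $X_b^0$. The
limit differs from $a_px^2$ by a bounded function in each cusp, including
$q_\pm$. By uniqueness it is the function $E$ of $X_b^0$. The mean $e$
solves \eqref{ode}, and its values at $x_\pm=1$ tend to $\beta_\pm$. Solving
for the two coefficients with \eqref{Yasym} gives \eqref{mean}.
\end{proof}

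The same compactness argument shows that $\beta_q$ is continuous on
Teichm\"{u}ller space. On an unweighted component the limit in Lemma
\ref{eis} is zero, and we need the next term.

\begin{lem}\label{far}
Suppose that the component of $q_-$ is unweighted. Then $E\le Cl^3x_-^3$ on
$\Cyl$, and $E\le Cl^3$ on the part of the surface beyond the circle
$x_-=1$. On compact subsets of the unweighted component,
\[
l^{-3}E\ \longrightarrow\ \frac{\beta_+}{3\pi}\,E_{q_-}.
\]
\end{lem}
\begin{proof}
We build a barrier from the model solutions. On $\Cyl$ put
\[
W=Y(x_-)+\theta\,Y(x_+),\qquad \theta=\frac{Y'(1)}{Y'(\pi/l-1)}=O(l^3).
\]
The derivative of $W$ vanishes on the circle $x_-=1$, where $W=O(l^2)$.
Extend $W$ as a constant beyond this circle. The result is a positive $C^1$
function with $(\Delta-2)W\le0$ in the weak sense.

On the circle $x_+=1$ we have $W\ge1/l$ for small $l$, and $E\le C$. Also
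$E$ tends to zero at the cusps on the unweighted side. The maximum principle
gives $E\le ClW$ on $\Cyl$ and on the whole unweighted side. Hence
$E\le Cl^3$ beyond $x_-=1$, and $E\le Cl^3x_-^2$ for $1\le x_-\le\pi/2l$. On
the other half of $\Cyl$, the bound $E\le Cl^3x_-^3$ follows from Lemma
\ref{bound}.

Consequently every sequence has a subsequence along which $l^{-3}E$
converges on the unweighted component. The limit solves $\Delta u=2u$, has
polynomial growth at $q_-$, and is bounded at the other cusps. It is
therefore a multiple of $E_{q_-}$. Since $e=O(l^3)$ at $x_-=1$, we have
$\alpha_-=O(l^4)$. By \eqref{Yasym} and \eqref{mean}, the circle mean of the
limit is $\beta_+x^2/3\pi$ plus a multiple of $x^{-1}$. This identifies the
multiple.
\end{proof}

\subsection{Proof of Theorem \ref{frontier}}

Consider the Hermitian matrices
\[
M_{jk}=\int_X\bar\phi_j\phi_k\,\sigma^{-1}dx\,dy,\qquad
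N_{jk}=\int_XE\,\bar\phi_j\phi_k\,\sigma^{-1}dx\,dy .
\]
The harmonic representative of $v_i$ is
$\sum_k(M^{-1})_{ik}\bar\phi_k/\sigma$, so
\[
G=M^{-1}NM^{-1}.
\]
Let $M^0$ and $N^0$ be the corresponding matrices on $X_b^0$, with indices
$j,k\ge1$. In defining $N^0$ we replace $E$ by $(\beta_+/3\pi)E_{q_-}$ on an
unweighted component. Then $G^0=(M^0)^{-1}N^0(M^0)^{-1}$.

\begin{lem}\label{entries}
For $j\ge1$ we have
\begin{align*}
M_{00}&=\tfrac\pi2\,l^{-3}+O(1), & M_{0j}&=O(1),\\
N_{00}&=\big(\tfrac34(\beta_++\beta_-)+o(1)\big)\,l^{-2}, & N_{0j}&=O(s_j^2).
\end{align*}
If $b_j$ and $b_k$ belong to the same component, then $M_{jk}\to M^0_{jk}$
and $s_j^{-2}N_{jk}\to N^0_{jk}$. Otherwise $M_{jk}$ and $N_{jk}$ are
$O(|t|^{1/2})$.
\end{lem}
\begin{proof}
The complement of $\Cyl$ contributes $O(1)$ to every entry. On $\Cyl$ the
function $E$ is bounded, and the exponential errors in Lemma \ref{diff} have
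bounded integrals against $\sigma^{-1}$. Therefore $M_{0j}$ and $N_{0j}$ are
bounded, and
\[
M_{00}=\int_1^{\pi/l-1}\sigma^{-1}dx+O(1),\qquad
N_{00}=\int_1^{\pi/l-1}e\,\sigma^{-1}dx+O(1).
\]
Extending these integrals to $(0,\pi/l)$ changes them by $O(1)$. The
formulas for $M_{00}$ and $N_{00}$ now follow from \eqref{ints} and
\eqref{mean}.

Suppose $b_j$ belongs to an unweighted component. By Lemmas \ref{diff} and
\ref{far}, the integrand of $N_{0j}$ on $\Cyl$ is
$O(l^3x_-^5e^{-2\pi x_-})$. The unweighted side contributes $O(l^3)$, and
the other side $O(|t|)$. Hence $N_{0j}=O(l^3)=O(s_j^2)$.

The two limits follow by dominated convergence from (P1), (P2) and Lemmas
\ref{eis} and \ref{far}. Indeed, in the cusps and on the two halves of
$\Cyl$, the normalized integrands are bounded by a fixed power of the height
times a decaying exponential. If $\gamma$ separates, the side to which $b_j$
and $b_k$ do not belong contributes only $O(l^{-3}|t|^2)$.

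Finally, let $b_j$ and $b_k$ belong to different components. Then
$\bar\phi_j\phi_k$ is $O(|t|)$ on $\Cyl$, and it carries a factor $|t|$
outside $\Cyl$. Both entries are thus $O(|t|\,l^{-3})=O(|t|^{1/2})$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{frontier}]
Put $T=\operatorname{diag}(\lambda^{-1},s_1,\dots,s_{d-1})$,
$P=T^{-1}MS$ and $Q=T^{-1}NT^{-1}$. Then
\[
S^{-1}GS^{-1}=P^{-1}Q\,(P^*)^{-1}.
\]
By Lemma \ref{entries}, $P_{0j}=O(\lambda s_j)$, $P_{j0}=O(\lambda^2/s_j)$
and $Q_{0j}=O(\lambda s_j)$. All of these tend to zero, because
$\lambda^{3/2}\le s_j\le1$. The entries that join different components also
tend to zero. Hence
\[
P\to\tfrac\pi2\oplus M^0,\qquad Q\to\tfrac34(\beta_++\beta_-)\oplus N^0,
\]
and the theorem follows.
\end{proof}

Since $\lambda$ does not depend on $b$, upper curvature bounds pass to the
frontier. On an unweighted component they improve.

\begin{cor}\label{inherit}
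Suppose $B\le\Lambda$ on $\T_{g,n}$, and pinch a curve. Then $B\le\Lambda$
on the Teichm\"{u}ller space of each weighted component. On that of an
unweighted component, the metric of the cusp $q_-$ satisfies $B\le0$. The
same statements hold for $H$.
\end{cor}
\begin{proof}
Take a small disk $f$ and a vector field $V$ in the Teichm\"{u}ller space of
the component. Regard them as lying in $\T_{g,n}$ by keeping $t$ and the
remaining $b_j$ fixed, and let $t\to0$ in \eqref{critB}. On a weighted
component we obtain \eqref{critB} for the limit metric. On an unweighted
component, $\log\|V\|^2-3\log\lambda$ converges to a constant plus the
logarithm of the squared norm of $V$ in the metric of $q_-$. Meanwhile
$\|f'\|^2=O(\lambda^3)$ tends to zero. For $H$, use \eqref{critH}.
\end{proof}

We also record the determinant. Let $d_-$ be the dimension of the
Teichm\"{u}ller space of the unweighted component, or $0$ if there is none.
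Theorem \ref{frontier} gives
\begin{equation}\label{det}
\log\det G-(4+3d_-)\log\lambda\ \longrightarrow\
\log(\beta_++\beta_-)+\log\det G^0+\log(3/\pi^2).
\end{equation}

\section{Positive Curvature I: Bisectional Curvature}

In this section we prove Theorem \ref{bisec}. We use the following form of
Liouville's theorem.

\begin{lem}\label{liouville}
A plurisubharmonic function on a Teichm\"{u}ller space is constant if it is
bounded above and invariant under the pure mapping class group.
\end{lem}
\begin{proof}
The quotient by a torsion free subgroup of finite index is a connected
smooth quasi-projective variety. A plurisubharmonic function on it that is
bounded above extends to a smooth projective compactification, where the
maximum principle applies.
\end{proof}

\subsection{The Coefficient $\beta$}

Let $\beta_*$ be the value of $\beta_q$ on the thrice punctured sphere when
one of the other two cusps has weight $1$ and the third has weight $0$.

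\begin{lem}\label{modular}
There is a sphere with four cusps, of weights $0,1,1,1$, on which the cusp
$q$ of weight $0$ satisfies $\beta_q<\beta_*$.
\end{lem}
\begin{proof}
For $k=2,3$, the quotient of the upper half plane by the principal
congruence subgroup $\Gamma(k)$ is a sphere with $k+1$ cusps, each of width
$k$. A rational number with reduced denominator $c$ represents the cusp
$q=\infty$ exactly when $k$ divides $c$. Give $q$ weight $0$ and the other
cusps weight $1$. In the coordinate $\tau$ of the upper half plane,
\[
E=\sum_{c>0,\ k\nmid c}\ \sum_{(h,c)=1}
\frac{(\operatorname{Im}\tau)^2}{k^2|c\tau+h|^4}.
\]
The horocycle of length one around $q$ is $\operatorname{Im}\tau=k$. Using
$\int_{\mathbb{R}}k^2(\xi^2+k^2)^{-2}d\xi=\pi/2k$, we get
\[
\beta_q=\frac{\pi}{2k^3}\sum_{k\nmid c}\frac{\#(\mathbb{Z}/c)^\times}{c^4}.
\]
For $k=2$ the left side is $2\beta_*$, so $\beta_*>\pi/32$. For $k=3$ it is
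at most $\pi\zeta(3)/54$, which is less than $\pi/32$.
\end{proof}

\begin{pro}\label{notpsh}
Let $q$ be a cusp of weight zero on a connected weighted surface whose
Teichm\"{u}ller space has positive dimension. Then $\beta_q$ is not
constant, and $\log\beta_q$ is not plurisubharmonic.
\end{pro}
\begin{proof}
The function $\beta_q$ is positive, invariant, and bounded by Lemma
\ref{bound}. By Lemma \ref{liouville}, the second assertion follows from the
first.

Suppose $\beta_q\equiv c>0$. By Lemma \ref{eis}, the same identity holds
after any curve is pinched. Pinching nonseparating curves, we may assume
that the surface is a sphere with at least four cusps. For a cusp $p\ne q$,
pinch a curve that encloses just $p$ and $q$. This gives $a_p\beta_*=c$. So
all cusps other than $q$ have the same positive weight $c/\beta_*$.

If there are four cusps, this contradicts Lemma \ref{modular}. If there are
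more, pinch a curve that encloses two cusps other than $q$. The component of
$q$ is then a sphere with at least four cusps, on which $\beta_q\equiv c$.
One of its cusps other than $q$ has weight zero, which contradicts the
preceding paragraph.
\end{proof}

\subsection{Proof of Theorem \ref{bisec}}

Suppose $d>1$ and $B\le0$. Pinch any curve. The field $v_0$ is holomorphic,
so by \eqref{critB} the function $\log\|v_0\|^2-4\log\lambda$ is
plurisubharmonic in $b$ for each fixed $t$. By Theorem \ref{frontier},
$\log(\beta_++\beta_-)$ is plurisubharmonic on $\T^0$. By Lemmas \ref{bound}
and \ref{liouville},
\begin{equation}\label{const}
\beta_++\beta_-\ \text{ is a positive constant on }\T^0 .
\end{equation}

If $g\ge1$, choose the curve to be nonseparating. Since $d>1$, we can pinch
a second curve that encloses just $q_+$ and $q_-$. These two cusps then lie
on an unweighted component, so $\beta_++\beta_-$ tends to zero by Lemma
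\ref{eis}. This contradicts \eqref{const}.

If $g=0$, then $n\ge5$. Choose a curve that encloses two cusps and leaves a
cusp of positive weight outside. Let $q_-$ lie on the resulting thrice
punctured sphere. Then $\beta_-$ is constant, while $\beta_+$ is not
constant by Proposition \ref{notpsh}. This again contradicts \eqref{const},
and proves the first assertion for all weights.

Now let $g\ge2$ and suppose $B\le\Lambda$. Pinch a nonseparating curve. We
obtain a surface of type $(g-1,n+2)$ with two new cusps of weight zero, and
$B\le\Lambda$ still holds by Corollary \ref{inherit}. Next pinch a curve
that cuts off one handle together with one of these two cusps. The other
side has genus $g-2$ and $n+2\ge3$ cusps, so this is possible. The part cut
off is an unweighted component of type $(1,2)$. By Corollary \ref{inherit},
the metric of one cusp on $\T_{1,2}$ has $B\le0$. This contradicts the first
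assertion. \qed

\section{Positive Curvature II: Holomorphic Sectional and Ricci Curvature}

\subsection{Punctures on a Lima\c{c}on}

For $|u|<1/2$, the map $f_u(\zeta)=\zeta+u\zeta^2$ is injective on the
closed unit disk. Let $\Gamma_u$ be the image of the unit circle, and let
$K(u)$ be the logarithm of its capacity. Thus the conformal map from the
unit disk onto the exterior of $\Gamma_u$, with $\infty$ included, is
$\zeta\mapsto e^{K(u)}/\zeta+O(1)$. Changing the argument of $u$ only
rotates $\Gamma_u$, so $K$ depends only on $|u|$.

\begin{lem}\label{capacity}
As $s\to0^+$, we have $K(s)=s^2-\frac12s^4+O(s^5)$.
\end{lem}
\begin{proof}
For $\xi\ne0$ put
$\Phi(\xi)=\log|\xi|+\operatorname{Re}\sum_{j=1}^4c_j\xi^{-j}$, where
\[
c_1=-s+2s^3,\quad c_2=\tfrac12s^2-2s^4,\quad c_3=-\tfrac13s^3,\quad
c_4=\tfrac14s^4 .
\]
For $\zeta=e^{i\vartheta}$,
\[
\Phi(f_s(\zeta))=\operatorname{Re}\Big(\log(1+s\zeta)
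+\sum_{j=1}^4c_j\zeta^{-j}(1+s\zeta)^{-j}\Big).
\]
Up to a uniform error $O(s^5)$, this equals
\begin{align*}
&(-sc_1+3s^2c_2)+\big(s+(1+s^2)c_1-2sc_2\big)\cos\vartheta\\
&\quad+\big(-\tfrac12s^2-s^3c_1+c_2-3sc_3\big)\cos2\vartheta
+\big(\tfrac13s^3+c_3\big)\cos3\vartheta
+\big(-\tfrac14s^4+c_4\big)\cos4\vartheta .
\end{align*}
The coefficients of the four cosines are $O(s^5)$, and the constant term is
$s^2-\frac12s^4+O(s^6)$.

Subtract from $\Phi$ the Green function of the exterior of $\Gamma_s$ with
pole at $\infty$. The difference is bounded and harmonic, agrees with $\Phi$
on $\Gamma_s$, and takes the value $K(s)$ at $\infty$. The maximum principle
finishes the proof.
\end{proof}

Let $k$ run through $3,6,12,24,\dots$, and put
\[
X_{k,u}=\mathbb{C}\setminus\{f_u(\zeta):\zeta^k=1\}.
\]
This defines a holomorphic disk in $\T_{0,k+1}$. Let $r_k(u)$ be the number
in \eqref{potential} for this family. The next lemma is a kernel convergence
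argument of the kind used by Hejhal (\cite{He}).

\begin{lem}\label{kernel}
For each $u$, the sequence $\log r_k(u)$ increases to $K(u)$.
\end{lem}
\begin{proof}
Let $\pi_k(\zeta)=r_k/\zeta+O(1)$ be the covering associated with the cusp
$\infty$. Any holomorphic map $\zeta\mapsto\rho/\zeta+O(1)$ of the punctured
disk into $X_{k,u}$, with $\rho\ne0$, lifts through $\pi_k$. The Schwarz
lemma then gives $r_k\le|\rho|$. The surfaces $X_{k,u}$ decrease and contain
the exterior of $\Gamma_u$. So $r_k$ increases to a limit $r\le e^{K(u)}$.

The $\pi_k$ are meromorphic on the unit disk and omit three fixed values. By
Montel's theorem a subsequence converges, and its limit has the form
$r/\zeta+O(1)$ at the origin. By Hurwitz's theorem, the limit omits every
puncture of every $X_{k,u}$. These punctures are dense in $\Gamma_u$, and
the image is open, so the limit omits $\Gamma_u$. It therefore maps into the
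exterior of $\Gamma_u$, and the Schwarz lemma gives $r\ge e^{K(u)}$.
\end{proof}

\begin{pro}\label{planar}
There is a $k$ such that the metric of one cusp on $\T_{0,k+1}$ has positive
holomorphic sectional curvature somewhere.
\end{pro}
\begin{proof}
Suppose not. By \eqref{critH}, $\log\|\partial/\partial u\|^2$ is
subharmonic on each of our disks, and hence so is
$\|\partial/\partial u\|^2$. By \eqref{potential}, the function
$\dd\log r_k$ is subharmonic. Its mean $\eta_k(s)$ over $|u|=s$ is therefore
nondecreasing in $s$. Let $\kappa_k(s)$ be the mean of $\log r_k$ over the
same circle. Green's formula gives
\[
\frac{\kappa_k(s)-\kappa_k(0)}{s^2}
=4\int_0^1\rho\log(1/\rho)\,\eta_k(s\rho)\,d\rho ,
\]
so the left side is nondecreasing in $s$. By Lemma \ref{kernel} and monotone
convergence, $K(s)/s^2$ is nondecreasing. But Lemma \ref{capacity} gives
$K(s)/s^2=1-\frac12s^2+O(s^3)$, a contradiction.
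\end{proof}

\subsection{Proof of Theorem \ref{holo}}

Take $k$ from Proposition \ref{planar} and put $m=2k+2$. Suppose that
$2g+n\ge m$ and $H\le\Lambda$. Fix a cusp $p$ of positive weight.

Pinch $g$ nonseparating curves, one at a time, to obtain a sphere with
$2g+n$ cusps. Choose $k$ disjoint pairs among the cusps other than $p$.
Pinch a curve around each pair in turn, always keeping the component of $p$.
By Corollary \ref{inherit}, the bound $H\le\Lambda$ survives each step.

The resulting sphere has $k$ new cusps of weight zero and at least two other
cusps. Pinch a curve that encloses exactly the $k$ new cusps. It cuts off an
unweighted sphere with $k+1$ cusps. By Corollary \ref{inherit}, the metric
of one cusp on $\T_{0,k+1}$ has $H\le0$. This contradicts the choice of $k$.
\qed

\subsection{Proof of Theorem \ref{ricci}}

We begin with two base cases. In both, the coefficient $\beta_+$ enters the
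determinant with a large exponent.

\begin{lem}\label{base}
For all large $h$, the metric of the cusp on $\T_{h,1}$ has positive Ricci
curvature somewhere. For all large $k$, the same holds for the metric of one
cusp on $\T_{0,k+1}$.
\end{lem}
\begin{proof}
In the first case, pinch a separating curve so that the weighted component
has type $(1,2)$. In the second, pinch one so that it has type $(0,4)$. The
other component is unweighted, and its dimension $d_-$ is $3h-5$ or $k-4$
respectively. Let $G_+$ be the matrix of the metric on the Teichm\"{u}ller
space of the weighted component. Neither $G_+$ nor $\beta_+$ depends on $h$
or $k$.

Suppose $\Ric\le0$. Fix the coordinates of the unweighted component, and use
\eqref{critR} and \eqref{det}. Since $\beta_-=0$, and the unweighted block
of $G^0$ carries the factor $\beta_+$, we find that
\[
\log\det G_++(d_-+1)\log\beta_+
\]
is plurisubharmonic. If this happened for arbitrarily large $d_-$, we could
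divide by $d_-+1$ and pass to the limit. Then $\log\beta_+$ would be
plurisubharmonic, contrary to Proposition \ref{notpsh}.
\end{proof}

Fix $h$ and $k\ge3$ as in the lemma. We show that $\Ric$ has no upper bound
if $g>h$ or $n\ge2k+2$. This leaves only finitely many pairs. Suppose
$\Ric\le\Lambda$.

\medskip\noindent\emph{The case $g>h$.}
Pinch a curve that cuts off an unweighted component of type $(h,1)$. Take a
disk $f$ in the Teichm\"{u}ller space of that component, with $t$ and the
other coordinates fixed. Along $f$, the function $\beta_+$ and the weighted
block of $G^0$ are constant, and $\|f'\|^2\to0$. So \eqref{critR} and
\eqref{det} show that $\Ric\le0$ on $\T_{h,1}$. This contradicts Lemma
\ref{base}.

\medskip\noindent\emph{The case $n\ge2k+2$.}
Fix a cusp $p$ of positive weight, and choose $k$ disjoint pairs among the
other cusps. From the $j$th pair we produce a cusp $q_j$ of weight zero. If
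the pair already contains such a cusp, we take it. Otherwise we pinch a
curve around the pair, keep the component of $p$, and let $q_j$ be its new
cusp. Let $J$ be the set of indices of the second kind.

For $j\in J$, the discarded thrice punctured sphere is rigid and weighted.
So in \eqref{det} the sum $\beta_++\beta_-$ equals $c_j+\beta_{q_j}$, with a
constant $c_j>0$. By Lemma \ref{eis}, the functions $\beta_{q_j}$ created at
earlier steps converge at later steps. Applying \eqref{det} at each step, we
obtain
\begin{equation}\label{twisted}
\dd\Big(\log\det G+\sum_{j\in J}\log(c_j+\beta_{q_j})\Big)\ge-\Lambda\|f'\|^2
\end{equation}
along every disk $f$ in the Teichm\"{u}ller space of the resulting surface.

That surface has at least two cusps besides the $q_j$. Pinch a curve that
cuts off a sphere containing exactly $q_1,\dots,q_k$. This component is
unweighted, so each $\beta_{q_j}$ tends to zero by Lemma \ref{eis}. The sum
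in \eqref{twisted} thus converges to a constant. Arguing as in the first
case, we get $\Ric\le0$ for the metric of one cusp on $\T_{0,k+1}$. This
contradicts Lemma \ref{base}.

\medskip\noindent\emph{The lower bound.}
Let $(g,n)$ be arbitrary and suppose $\Ric\ge-\Lambda$. Pinch any curve and
fix $b$. Let $\delta(s)$ be the mean of $\log\det G(b,t)$ over the circle
$|t|=e^{-s}$. Theorem \ref{frontier} gives
$\|t\,\partial/\partial t\|^2=O(s^{-4})$, so $\delta''\le6Cs^{-4}$ for some
$C$ and all large $s$. Hence $\delta-Cs^{-2}$ is concave on a half line. By
\eqref{det} it equals $-(4+3d_-)\log s+O(1)$. This is impossible, because a
concave function that tends to $-\infty$ does so at least linearly. \qed

\subsection{Curvature Bounds}

\begin{proof}[Proof of Theorem \ref{main}]
On a K\"{a}hler manifold, the Bianchi identity writes each holomorphic
bisectional curvature as a combination of two sectional curvatures, with
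nonnegative and uniformly bounded coefficients. So Theorem \ref{bisec} shows
that the sectional curvature is positive somewhere when $d>1$, and that it
has no upper bound when $g\ge2$. A lower bound for the sectional curvature
would give one for the Ricci curvature, which Theorem \ref{ricci} excludes.
In particular the sectional curvature is negative somewhere. The remaining
assertions are contained in Theorems \ref{holo} and \ref{ricci}.
\end{proof}

\begin{thebibliography}{OTW}

\bibitem[H]{H} Z. Huang, \emph{On asymptotic Weil-Petersson geometry of
Teichm\"{u}ller space of Riemann surfaces}, Asian J. Math. 11 (2007),
459--484.

\bibitem[He]{He} D. Hejhal, \emph{Universal covering maps for variable
regions}, Math. Z. 137 (1974), 7--20.

\bibitem[HK]{HK} J. Hubbard and S. Koch, \emph{An analytic construction of
the Deligne-Mumford compactification of the moduli space of curves},
J. Differential Geom. 98 (2014), 261--313.

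\bibitem[KY]{KY} A. Kirillov and D. Yuriev, \emph{K\"{a}hler geometry of the
infinite-dimensional homogeneous space
$M=\mathrm{Diff}_+(S^1)/\mathrm{Rot}(S^1)$}, Funct. Anal. Appl. 21 (1987),
284--294.

\bibitem[LSY]{LSY} K. Liu, X. Sun and S.-T. Yau, \emph{Canonical metrics on
the moduli space of Riemann surfaces I}, J. Differential Geom. 68 (2004),
571--637.

\bibitem[Mas]{Mas} H. Masur, \emph{The extension of the Weil-Petersson
metric to the boundary of Teichm\"{u}ller space}, Duke Math. J. 43 (1976),
623--635.

\bibitem[MZ]{MZ} R. Melrose and X. Zhu, \emph{Boundary behaviour of
Weil-Petersson and fibre metrics on Riemann moduli spaces}, Int. Math. Res.
Not. (2019), 5012--5065.

\bibitem[O1]{O1} K. Obitsu, \emph{Non-completeness of Zograf-Takhtajan's
K\"{a}hler metric for Teichm\"{u}ller space of punctured Riemann surfaces},
Comm. Math. Phys. 205 (1999), 405--420.

\bibitem[O2]{O2} K. Obitsu, survey lectures on the asymptotics of the
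Weil-Petersson and Takhtajan-Zograf metrics, closing list of open problems
(cited from memory).

\bibitem[OTW]{OTW} K. Obitsu, W.-K. To and L. Weng, \emph{The asymptotic
behavior of the Takhtajan-Zograf metric}, Comm. Math. Phys. 284 (2008),
227--261.

\bibitem[OW]{OW} K. Obitsu and S. Wolpert, \emph{Grafting hyperbolic metrics
and Eisenstein series}, Math. Ann. 341 (2008), 685--706.

\bibitem[PTT]{PTT} J. Park, L. Takhtajan and L.-P. Teo, \emph{Potentials and
Chern forms for Weil-Petersson and Takhtajan-Zograf metrics on moduli
spaces}, Adv. Math. 305 (2017), 856--894.

\bibitem[Te]{Te} L.-P. Teo, \emph{Bers isomorphism on the universal
Teichm\"{u}ller curve}, Math. Z. 256 (2007), 603--613.

\bibitem[Tr]{Tr} A. Tromba, \emph{On a natural algebraic affine connection
on the space of almost complex structures and the curvature of
Teichm\"{u}ller space with respect to its Weil-Petersson metric},
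Manuscripta Math. 56 (1986), 475--497.

\bibitem[TZ]{TZ} L. Takhtajan and P. Zograf, \emph{A local index theorem for
families of $\bar\partial$-operators on punctured Riemann surfaces and a new
K\"{a}hler metric on their moduli spaces}, Comm. Math. Phys. 137 (1991),
399--426.

\bibitem[We]{We} L. Weng, \emph{$\Omega$-admissible theory II}, Math. Ann.
320 (2001), 239--283.

\bibitem[Wp86]{Wp86} S. Wolpert, \emph{Chern forms and the Riemann tensor
for the moduli space of curves}, Invent. Math. 85 (1986), 119--145.

\bibitem[Wp90]{Wp90} S. Wolpert, \emph{The hyperbolic metric and the
geometry of the universal curve}, J. Differential Geom. 31 (1990), 417--472.

\bibitem[Wp07]{Wp07} S. Wolpert, \emph{Cusps and the family hyperbolic
metric}, Duke Math. J. 138 (2007), 423--443.

\end{thebibliography}
\end{document}
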